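\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\I}{\mathrm{i}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\CNP}[1]{#1\langle\!\langle\lambda\rangle\!\rangle}
\newcommand{\vac}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pol}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Formal States and the Uncertainty Relation\\ in Deformation Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how small the quantum corrections can be that turn classical states into states of a Hermitian star product on an arbitrary Poisson manifold. All classical states can be deformed without a first order correction if and only if the first order term of the star product satisfies the uncertainty relation. The GNS representations of the deformed delta functionals have a Bargmann representation as their leading term. The corrections are locally bounded functions of the point. They can be chosen smooth on regular Poisson manifolds, on K\"ahler--Poisson manifolds and on surfaces, but in general not even continuous. For a single delta functional there is exactly one further obstruction, a Lie subalgebra condition. Finally, positivity modulo $\lambda^k$ can always be turned into positivity by a smooth equivalence transformation of any fractional order $q<k$, while for every $k\ge3$ the order $k$ is in general impossible.
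\end{abstract}

\section{Introduction}

In deformation quantization \cite{BFFLS78} the observables are formal power series in $\lambda$ of smooth functions on a Poisson manifold $(M,\pi)$, multiplied by a star product $\star$. Bordemann and Waldmann \cite{BW98} provided these algebras with states. They ordered real formal series by the sign of the leading coefficient, called a functional $\omega$ positive if $\omega(\cc f\star f)\ge0$, and carried over the GNS construction. Their main geometric result concerns a K\"ahler manifold with the Fedosov star product of Wick type: every delta functional $\delta_p$ is a state, and its GNS representation is a formal Bargmann representation.

For other star products, such as the Weyl--Moyal product, $\delta_p$ needs quantum corrections. Bursztyn and Waldmann proved that every classical state $\omega_0$ can be deformed into a state $\omega_0+O(\lambda)$, first on symplectic manifolds \cite{BuW00} and then on all Poisson manifolds \cite{BuW05}. Becher, Neumaier and Waldmann \cite[Thm.~3.5, Cor.~3.7]{BNW09} showed that a single equivalence transformation $S=\id+O(\lambda)$ does this for all $\omega_0$. More explicit positivity results are known for special products, see \cite{ESW16,BS22}. The general theorems give no control over the correction of order $\lambda$. This term determines the covariance of the deformed delta functionals, and its absence is a distinctive feature of the K\"ahler case.

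We ask when this correction can be avoided. There is an obvious necessary condition: the first order term of $\star$ must be $h^{ij}\partial_if\,\partial_jg$, where
\[
 h=s+\tfrac{\I}{2}\pi\ge0
\]
with $s$ real and symmetric. This is the Robertson--Schr\"odinger uncertainty relation for the covariance $\lambda s$. It says that all $\delta_p$ are positive modulo $\lambda^2$. The difficulty lies in the points where $\pi$ and $h$ change their rank. Our principal results are the following.

\begin{itemize}
\item The uncertainty relation is also sufficient, for every Hermitian star product on every Poisson manifold. There is a series $S=\id+\lambda^2S_2+\cdots$ of differential operators with locally bounded Borel coefficients such that all $\delta_p\circ S$ are states. Hence every classical state has a deformation $\omega_0+O(\lambda^2)$ (theorem \ref{Main}).

\item For a single point the uncertainty relation is not sufficient. The one missing condition is that $\ker s(p)$ be a subalgebra of the isotropy Lie algebra at $p$ (theorem \ref{Point}).

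\item The GNS representation of $\delta_p\circ S$ has as its leading term the Bargmann representation in $\operatorname{rank}h(p)$ variables. On symplectic manifolds it can be made exactly equal to it (section \ref{GNSSec}).

\item One would like $S$ to be smooth, that is, an equivalence transformation. This can be achieved on regular Poisson manifolds, on K\"ahler--Poisson manifolds and on surfaces (theorem \ref{Smooth}). In general it is false: $S_2$ may be forced to be discontinuous, and smoothness fails already for a quadratic Poisson structure on $\mathbb R^3$ (theorems \ref{ExI} and \ref{ExII}).

\item Suppose all $\delta_p$ are positive modulo $\lambda^k$. Over the Newton--Puiseux series used in \cite{BW98} there is a smooth $S=\id+O(\lambda^q)$ for every $q<k$ (theorem \ref{Fractional}). For every $k\ge3$ it can happen that some $\delta_p$ has no positive deformation $\delta_p+O(\lambda^k)$ at all (theorem \ref{ExIII}).
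\end{itemize}

Together with \cite{BNW09} this settles the whole range of $k$. Smooth corrections of order $k$ always exist only for $k=1$. Corrections of order $k$ to the individual classical states always exist exactly for $k=1,2$.

Several tools are borrowed. We use Glaeser's inequality \cite{Gla63}, Wick's theorem, the gluing of \cite{BNW09}, and the device, familiar from the moment problem \cite{Boa39}, of forcing positivity by rapidly growing moments. The main new step is lemma \ref{Axial}, which realizes the commutation relations to first order on a Bargmann space with bounds that are uniform across changes of rank.

The paper is organized as follows. Section \ref{BasicSec} fixes the notation, and section \ref{ScaleSec} describes the algebra near a point. Section \ref{StateSec} constructs the states and section \ref{GNSSec} their representations. Section \ref{SmoothSec} treats smooth corrections. Sections \ref{ExISec} to \ref{ExIIISec} contain the counterexamples, and section \ref{OpenSec} some open problems. The appendix proves a normal form.

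\section{Motivation and basic concepts}
\label{BasicSec}

Let $(M,\pi)$ be a Poisson manifold of dimension $m\ge1$ and let $f\star g=\sum_r\lambda^rC_r(f,g)$ be a Hermitian star product. Thus $\star$ is associative with unit $1$, each $C_r$ is a bidifferential operator of finite order, and
\[
 C_0(f,g)=fg,\qquad C_1(f,g)-C_1(g,f)=\I\{f,g\},\qquad \cc{f\star g}=\cc g\star\cc f .
\]
We put $P:=\I\pi$ and sum over repeated upper and lower coordinate indices.

As in \cite{BW98}, $\CNP V$ denotes the series $\sum_{q\in\mathbb Q}\lambda^qv_q$ with coefficients in $V$ and only finitely many terms below each bound. The field $\CNP{\mathbb R}$ is ordered by the sign of the leading coefficient. We write $O(\lambda^q)$ for a series with exponents $\ge q$ and $o(\lambda^q)$ for one with exponents $>q$.

A \emph{functional} is such a series $\omega$ of linear functionals on $C^\infty(M)$. It is a \emph{state} if $\omega(1)=1$ and $\omega(\cc f\star f)\ge0$ for all $f\in\CNP{C^\infty(M)}$. Our non-existence proofs use only $f\in C^\infty(M)[[\lambda]]$, so they also apply to states of that algebra. The positive functionals of the pointwise product are the compactly supported positive Borel measures \cite[App.~B]{BuW01}. The normalized ones are the \emph{classical states}.

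\begin{definition}
The functional $\delta_p$ is positive modulo $\lambda^k$ if for each $f\in C^\infty(M)[[\lambda]]$ the series $(\cc f\star f)(p)$ is nonnegative or $O(\lambda^k)$. The star product is positive modulo $\lambda^k$ if this holds for all $p$.

A correction of order $q$ is a series $S=\id+O(\lambda^q)$ of differential operators such that $\delta_p\circ S$ is a state for every $p$. No regularity of the coefficients is assumed unless it is stated.
\end{definition}

If $S$ is a smooth correction, then $S(S^{-1}f\star S^{-1}g)$ is an equivalent Hermitian product for which all $\delta_p$ are states. Positivity modulo $\lambda$ always holds. The next case is the uncertainty relation.

\begin{lemma}\label{First}
$\delta_p$ is positive modulo $\lambda^2$ if and only if $C_1(f,g)(p)=h^{ij}\partial_if(p)\partial_jg(p)$ with a positive semidefinite Hermitian matrix $h$.
\end{lemma}

\begin{proof}
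Let $\mathfrak m$ be the ideal of functions vanishing at $p$. The condition says that the Hermitian form $C_1(\cc f,g)(p)$ is positive semidefinite on $\mathfrak m$. Assume this. By associativity, multiplication by a real $u\in\mathfrak m$ is symmetric for this form. It is nilpotent modulo null vectors, since $C_1$ has finite order. A symmetric nilpotent operator on a pre-Hilbert space vanishes, so $\mathfrak m^2$ consists of null vectors. Together with $C_1(1,\cdot)=C_1(\cdot,1)=0$ this gives the stated form. The converse is clear.
\end{proof}

We regard $h=s+\frac12P$ as a complex bilinear form on covectors and put $\mathcal K_p:=\{w\mid h(\cdot,w)=0\}$. Its real part is $\ker s(p)$, which lies in $\ker\pi(p)$.

Remark: Every smooth real symmetric $s$ with $s+\frac{\I}{2}\pi\ge0$ occurs in every equivalence class of Hermitian star products. Indeed, conjugation with $\id+\lambda D$ for a real differential operator $D$ with $D1=0$ changes the symmetric part of $C_1$ at will. Hermitian star products exist by \cite{Kon03}.

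\medskip
A smooth function $F\ge0$ satisfies $|dF|\le C\sqrt F$ on a compact set, where $C$ depends only on the $C^2$-norm of $F$ on a fixed neighbourhood \cite{Gla63}. Suppose $h\ge0$ in a chart. Applying this to $h(\cc\xi,\xi)$ and polarizing, we get locally uniformly
\begin{equation}\label{Glaeser}
 |\partial_lh(\cc\xi,\eta)|\le C\big(h(\cc\xi,\xi)^{1/2}+h(\cc\eta,\eta)^{1/2}\big),\qquad|\xi|,|\eta|\le1 .
\end{equation}

If $\omega=\delta_p+O(\lambda^2)$ is a state, $u\in\mathfrak m$ and $f=f_0+\lambda f_1+\cdots$, then
\begin{equation}\label{TwoPoint}
 \omega(f\star u)=\lambda h(df_0,du)+O(\lambda^2),\qquad
 \omega(u\star f)=\lambda h(du,df_0)+O(\lambda^2).
\end{equation}

\begin{lemma}\label{Null}
If moreover $du(p)\in\mathcal K_p$, then $\omega(\cc u\star f\star u)=\lambda^2\psi_u(f)+o(\lambda^2)$ for $f\in C^\infty(M)$, where $\psi_u$ is a compactly supported positive measure.
\end{lemma}

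\begin{proof}
The expression is $O(\lambda^2)$ by \eqref{TwoPoint}. Hence $\omega(\cc u\star\cc f\star f\star u)=\lambda^2\psi_u(|f|^2)+o(\lambda^2)$, and this is nonnegative.
\end{proof}

\section{Symmetric ordering and the rescaled algebra}
\label{ScaleSec}

Let $U\subset\mathbb R^m$ be a convex chart. We need the following normal form of Poincar\'e--Birkhoff--Witt type. A proof is included in the appendix.

\begin{lemma}\label{PBW}
There is a series $W=\id+\sum_{r\ge1}\lambda^rW_r$ of real smooth differential operators on $U$ with $W(\ell^n)=\ell^{\star n}$ for all affine functions $\ell$ and $n\ge0$. The order of $W_r$ is bounded in terms of the orders of $C_1,\dots,C_r$. At points as in lemma \ref{First} we have $W_1=\frac12s^{ij}\partial_i\partial_j$. In the Hermitian star product
\[
 f\bullet g:=W^{-1}(Wf\star Wg)
\]
the coefficient of $\lambda^r$ has total order at most $2r$.
\end{lemma}

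Fix $p\in U$ and a rational $0<\rho\le\frac12$. Put $X:=x-p$ and $\Pol:=\mathbb C[y^1,\dots,y^m]$. Taylor expansion of $f(p+\lambda^\rho y)$ maps $\CNP{C^\infty(U)}$ to $\CNP\Pol$. The kernel consists of the series that are \emph{flat} at $p$, meaning that all Taylor coefficients vanish. The map transports $\bullet$ to an associative product on $\CNP\Pol$, in which a term $\lambda^rc(x)\,\partial^\alpha\otimes\partial^\beta$ becomes
\[
 \lambda^{r-\rho|\alpha+\beta|}\,c(p+\lambda^\rho y)\,\partial_y^\alpha\otimes\partial_y^\beta .
\]
For $\rho<\frac12$ we therefore have $f\bullet g=fg+o(1)$ for $f,g\in\Pol$.

For $\rho=\frac12$ put $\eps:=\lambda^{1/2}$. Then $\Pol[[\eps]]$ is a subalgebra whose structure constants are smooth in $p$. At $\eps=0$ the product $y^\alpha\bullet y^\beta$ equals $y^{\alpha+\beta}$ plus terms of lower degree. Symmetrized $\bullet$-products of the $y^i$ are ordinary monomials, and
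\begin{equation}\label{Rel}
 y^i\bullet y^j-y^j\bullet y^i\equiv P^{ij}(p)+\eps\,\partial_lP^{ij}(p)\,y^l\pmod{\eps^2}.
\end{equation}
These are defining relations for $\Pol[[\eps]]/(\eps^2)$ over $\mathbb C[\eps]/(\eps^2)$. Indeed, the symmetrized words span the algebra presented by \eqref{Rel}, and they are mapped to a basis.

\section{Third moments and the construction of states}
\label{StateSec}

Let $\mathfrak B_r:=\mathbb C[a_1^*,\dots,a_r^*]\Omega$ be the algebraic Bargmann space, with $[a_j,a_k^*]=\delta_{jk}$, $a_j\Omega=0$ and $\|\Omega\|=1$. Write $\vac A:=\langle\Omega,A\Omega\rangle$. If $h(p)=ZZ^*$, then the Hermitian operators
\begin{equation}\label{Ynull}
 Y_0^i=\sum\nolimits_k\big(Z^i_ka_k+\cc{Z^i_k}\,a_k^*\big)
\end{equation}
satisfy $\vac{Y_0^iY_0^j}=h^{ij}$.

\begin{definition}
Let $\delta_p$ be positive modulo $\lambda^2$. A third moment at $p$ is a complex array $T^{ijk}$ with $\cc{T^{ijk}}=T^{kji}$ and
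\begin{equation}\label{Third}
 T^{ijk}-T^{jik}=h^{lk}\partial_lP^{ij},\qquad T^{ijk}-T^{ikj}=h^{il}\partial_lP^{jk}.
\end{equation}
A Bargmann model of $T$ consists of operators \eqref{Ynull} on $\mathfrak B_m$ and Hermitian, normal ordered, homogeneous quadratic operators $Y_1^i$ with
\begin{equation}\label{Model}
 T^{ijk}=\vac{Y_1^iY_0^jY_0^k}+\vac{Y_0^iY_1^jY_0^k}+\vac{Y_0^iY_0^jY_1^k}.
\end{equation}
Its size is the Euclidean norm of the coefficients of $Y_1$.
\end{definition}

Given the reality condition, the two equations in \eqref{Third} are equivalent.

\begin{proposition}\label{Construct}
Let $L\subset U$ be compact, and let $\delta_p$ be positive modulo $\lambda^2$ for $p\in L$. Let $T$ be a bounded family of third moments on $L$. Assume that at the points where $h$ is singular, $T$ has Bargmann models of uniformly bounded size. Then there are states
\[
 \omega_p=\delta_p+\lambda^2\omega_{2,p}+\lambda^3\omega_{3,p}+\cdots,\qquad p\in L .
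\]
Each $\omega_{r,p}$ is a differential operator evaluated at $p$, whose coefficients are polynomials in $h(p)$ and $T(p)$ over the smooth functions of $p$. We have $\omega_p(\cc f\star f)>0$ unless $f$ is flat at $p$. For functions $f_1,\dots,f_n$ vanishing at $p$,
\begin{equation}\label{Npoint}
 \lambda^{-n/2}\omega_p(f_1\star\cdots\star f_n)=\vac{Y_0(df_1)\cdots Y_0(df_n)}+o(1),
\end{equation}
where $Y_0(\xi):=\xi_iY_0^i$.
\end{proposition}

\begin{proof}
We use the rescaled algebra with $\rho=\frac12$.

\emph{Step 1: an approximate state.} Define $\varphi=\varphi_0+\eps\varphi_1$ on words in the letters $y^i$ as follows. The number $\varphi_0$ is the sum over all partitions of the positions into pairs. The number $\varphi_1$ is the sum over all partitions into one triple and pairs. A pair contributes the factor $h^{ij}$ and a triple the factor $T^{ijk}$, with the indices in the order in which they occur in the word.

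Consider $\varphi(u\,(y^iy^j-y^jy^i)\,v)$ for words $u,v$. Partitions which separate the two middle positions cancel. Those in which the two form a pair give $P^{ij}\varphi(uv)$. Those in which they lie in the triple give $\eps\,\partial_lP^{ij}\varphi_0(uy^lv)$, by \eqref{Third}. So $\varphi$ respects the relations \eqref{Rel} modulo $\eps^2$.

Define $\varphi$ on $\Pol$ by symmetrizing monomials. It is a real functional. Modulo $\eps^2$, its value on any $\bullet$-product of the $y^i$ is given by the rule above.

Let $h(p)$ be singular and put $Y=Y_0+\eps Y_1$, using the given model. By Wick's theorem and \eqref{Model}, $\vac{Y^{i_1}\cdots Y^{i_n}}\equiv\varphi(y^{i_1}\cdots y^{i_n})$ modulo $\eps^2$. Write $f(Y)$ for the symmetrized substitution. Then
\begin{equation}\label{Approx}
 \varphi(\cc f\bullet g)=\langle f(Y)\Omega,g(Y)\Omega\rangle+\lambda R_p(f,g),
\end{equation}
where $R_p$ is Hermitian and maps $\Pol\times\Pol$ to $\mathbb C[[\eps]]$. For each pair of monomials the constant term of $R_p$ is bounded uniformly in $p$.

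\emph{Step 2: domination of the error.} Let $\gamma$ be the standard Gaussian measure on $\mathbb R^m$. Put $\theta(y^\alpha):=c_{|\alpha|}\int y^\alpha d\gamma$ with real constants $c_0,c_2,c_4,\dots$, and $\theta=0$ in odd degrees. We claim that the constants can be chosen so that all the forms
\[
 H_p(f,g):=\big(R_p(f,g)+\theta(\cc f\bullet g)\big)\big|_{\eps=0}
\]
are positive definite on $\Pol$.

Suppose that $c_0,\dots,c_{2N-2}$ make them positive definite, uniformly in $p$, in degrees less than $N$. In degrees at most $N$ the only new constant is $c_{2N}$. It enters only through $c_{2N}\int\cc{f_N}g_N\,d\gamma$, where $f_N,g_N$ are the homogeneous parts of degree $N$. All other matrix entries are uniformly bounded. Hence a large $c_{2N}$ gives uniform positive definiteness in degrees at most $N$. This proves the claim by induction.

Up to a power of $\lambda$, every nonzero $f\in\CNP\Pol$ has the form $f_0+o(1)$ with $0\ne f_0\in\Pol$. If $h(p)$ is singular, \eqref{Approx} gives
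\[
 (\varphi+\lambda\theta)(\cc f\bullet f)=\|f(Y)\Omega\|^2+\lambda\big(H_p(f_0,f_0)+o(1)\big)>0 .
\]
If $h(p)$ is invertible, the left side is $\|f_0(Y_0)\Omega\|^2+o(1)$ with $Z=h^{1/2}$ in \eqref{Ynull}. This is positive as well, because the top degree part of $f_0(Y_0)\Omega$ arises from that of $f_0$ by an invertible linear substitution.

\emph{Step 3: normalization.} Put
\[
 \tilde\omega_p(f):=(1+\lambda c_0)^{-1}(\varphi+\lambda\theta)\big(f(p+\eps y)\big).
\]
This is a state for $\bullet$. The functionals $\varphi_0$ and $\theta$ vanish in odd degrees, and $\varphi_1$ vanishes in even degrees and in degree one. Hence only integer powers of $\lambda$ occur, and
\[
 \tilde\omega_p(X^i)=0,\qquad\tilde\omega_p(X^iX^j)=\lambda s^{ij}+O(\lambda^2),\qquad\tilde\omega_p(X^\alpha)=O(\lambda^{\lceil|\alpha|/2\rceil}).
\]
By lemma \ref{PBW} this means $\tilde\omega_p=\delta_p\circ W+O(\lambda^2)$. So $\omega_p:=\tilde\omega_p\circ W^{-1}$ has the required form. Equation \eqref{Npoint} holds because the rescaled Taylor series of $W^{-1}f_j$ is $\eps\,\partial_if_j(p)y^i+O(\eps^2)$.
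\end{proof}

It remains to find bounded models. The proof of the next lemma is a weighted version of the Poincar\'e lemma in an axial gauge.

\begin{lemma}\label{Axial}
Let $h(p)\ge0$ and let $Y_0$ be as in \eqref{Ynull}. Rotate the coordinates so that $s(p)=\operatorname{diag}(\sigma_1^2,\dots,\sigma_m^2)$ with $\sigma_1\ge\dots\ge\sigma_m\ge0$. Assume
\begin{equation}\label{Hyp}
 \|\partial_lP^{ij}\,Y_0^l\Omega\|\le C\max(\sigma_i,\sigma_j)\qquad\text{for all }i,j .
\end{equation}
Then there are Hermitian normal ordered quadratic operators $Y_1^i$ with
\begin{equation}\label{Comm}
 [Y_0^i,Y_1^j]-[Y_0^j,Y_1^i]=\partial_lP^{ij}\,Y_0^l ,
\end{equation}
whose size is at most $C$ times a constant depending only on $m$. For any solution of \eqref{Comm}, formula \eqref{Model} defines a third moment.
\end{lemma}

\begin{proof}
Let $V$ be the real space of Hermitian linear combinations of the $a_k$ and $a_k^*$, with scalar product $\operatorname{Re}\vac{vw}$. Since $\operatorname{Re}\vac{Y_0^iY_0^j}=s^{ij}$, there is an orthonormal basis $e_1,\dots,e_{2m}$ of $V$ with $Y_0^i=\sigma_ie_i$ for $i\le m$.

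The operators $Y_1^j$ correspond bijectively, with equivalent norms, to the real symmetric matrices $B^j_{ic}:=[e_c,[e_i,Y_1^j]]$. Put $F^{ij}_c:=\partial_lP^{ij}[e_c,Y_0^l]\in\mathbb R$. Then \eqref{Comm} is equivalent to
\begin{equation}\label{Lin}
 \sigma_iB^j_{ic}-\sigma_jB^i_{jc}=F^{ij}_c\qquad(i<j\le m,\ c\le2m),
\end{equation}
without summation. By \eqref{Hyp} we have $|F^{ij}_c|\le2C\sigma_i$ for $i<j$. For $k\le m$ we have $\sigma_kF^{ij}_k=P^{kl}\partial_lP^{ij}$, so the Jacobi identity reads
\begin{equation}\label{Jac}
 \sigma_kF^{ij}_k+\sigma_iF^{jk}_i+\sigma_jF^{ki}_j=0 .
\end{equation}

For $i\le c$ define $B^j_{ic}=B^j_{ci}:=F^{ij}_c/\sigma_i$ if $i<j$ and $\sigma_i>0$, and $B^j_{ic}=B^j_{ci}:=0$ otherwise. All entries are bounded by $2C$. We check \eqref{Lin}. If $\sigma_i=0$, both sides vanish, so let $\sigma_i>0$. If $c\ge i$, then $B^i_{jc}=0$ and \eqref{Lin} holds by definition. If $c<i$, then $\sigma_c>0$ and the left side is $(\sigma_iF^{cj}_i-\sigma_jF^{ci}_j)/\sigma_c$. This equals $F^{ij}_c$ by \eqref{Jac}.

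Finally, \eqref{Comm} says that $Y=Y_0+\eps Y_1$ satisfies \eqref{Rel}. Since $\vac{Y^k}=0$, the coefficient of $\eps$ in $\vac{Y^iY^jY^k}$ satisfies \eqref{Third}. The reality condition holds because the $Y^i$ are Hermitian.
\end{proof}

\begin{theorem}\label{Main}
For a Hermitian star product on a Poisson manifold the following are equivalent.
\begin{enumerate}
\item[i.)] $C_1(f,g)=h(df,dg)$ with $h\ge0$ everywhere.
\item[ii.)] There is a correction $S=\id+\lambda^2S_2+\lambda^3S_3+\cdots$ with locally bounded Borel coefficients.
\item[iii.)] Every classical state $\omega_0$ can be deformed into a state $\omega_0+\lambda^2\omega_2+\lambda^3\omega_3+\cdots$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume i.), and let $L$ be a closed ball in a convex chart. Take $Z=h^{1/2}$ in \eqref{Ynull}. By \eqref{Glaeser}, condition \eqref{Hyp} holds on $L$ with a single constant $C$. Let $Y_1(p)$ be the solution of \eqref{Comm} of least size. It is bounded by lemma \ref{Axial}. It is Borel, since \eqref{Comm} is a linear system with continuous coefficients and the pseudoinverse of a matrix is a Borel function of the matrix. So $T$ is bounded and Borel, and proposition \ref{Construct} gives a series $S^L$ over $L$ with $\omega_p=\delta_p\circ S^L$.

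Choose a locally finite cover by the interiors of such balls and a subordinate partition of unity $\chi_L$. Put $S:=\sum_L\chi_LS^L$. Each $\delta_p\circ S$ is a convex combination of states, which proves ii.).

Assume ii.), and put $\omega(f):=\int Sf\,d\omega_0$. The series $S(\cc f\star f)$ is nonnegative at every point. Its first coefficient which does not vanish $\omega_0$-almost everywhere, if there is one, is therefore almost everywhere nonnegative and has positive integral. This proves iii.).

Finally, iii.) for $\omega_0=\delta_p$ gives positivity modulo $\lambda^2$, and hence i.) by lemma \ref{First}.
\end{proof}

The proof used $h\ge0$ on a whole neighbourhood, through \eqref{Glaeser}. For one point alone a further condition appears. Recall that $\ker\pi(p)$ is a Lie algebra, the isotropy algebra, with $[dv,dw]=d\{v,w\}(p)$.

\begin{theorem}\label{Point}
A state $\delta_p+O(\lambda^2)$ exists if and only if $\delta_p$ is positive modulo $\lambda^2$ and $\ker s(p)$ is a subalgebra of the isotropy algebra at $p$. In that case the state can be chosen in integer powers of $\lambda$ and with support $\{p\}$.
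\end{theorem}

\begin{proof}
The subalgebra condition says that the left side of \eqref{Hyp} vanishes when $\sigma_i=\sigma_j=0$. So \eqref{Hyp} holds with some $C$, and proposition \ref{Construct} applies with $L=\{p\}$.

Conversely, let $\omega=\delta_p+O(\lambda^2)$ be a state. Then $\delta_p$ is positive modulo $\lambda^2$. Let $v,w\in\mathfrak m$ be real with $dv,dw\in\ker s(p)$, and put $u=v+\I w$. Lemma \ref{Null} applies to both $u$ and $\cc u$. With $\star$-commutators we have
\[
 \cc u\star f\star u-u\star f\star\cc u=[\cc u,f]\star u-[u,f]\star\cc u+f\star[\cc u,u].
\]
By \eqref{TwoPoint}, $\omega$ is $O(\lambda^3)$ on the first two terms on the right. Moreover $[\cc u,u]=-2\lambda\{v,w\}+O(\lambda^2)$. For $f\in\mathfrak m$ we obtain
\[
 \psi_u(f)-\psi_{\cc u}(f)=-2h(df,d\{v,w\})(p).
\]
The left side is bounded by a multiple of $\sup|f|$. Take $f=n^{-1}\sin(ng)$ with $g\in\mathfrak m$ real and let $n\to\infty$. This gives $h(dg,d\{v,w\})(p)=0$, so $d\{v,w\}\in\ker s(p)$.
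\end{proof}

\section{The GNS representations}
\label{GNSSec}

Put $r=\operatorname{rank}h(p)$ and write $h(p)=ZZ^*$ with an $m\times r$ matrix $Z$. The operators \eqref{Ynull} act on $\mathfrak B_r$, and $\Omega$ is cyclic by induction on the degree. We call this the Bargmann representation of $h(p)$. The class of $f$ in a GNS space is denoted by $[f]$.

\begin{corollary}
Let $\omega_p=\delta_p\circ S$ be one of the states constructed in theorem \ref{Main}.
\begin{enumerate}
\item[i.)] The Gel'fand ideal consists of the series flat at $p$. The completed GNS space is isometric to $\ell^2(\CNP{\mathbb C})$.
\item[ii.)] Take the complex span of the vectors $\lambda^{-n/2}[f_1\star\cdots\star f_n]$ with $n\ge0$ and $f_j\in\mathfrak m$, modulo vectors of norm $o(1)$. With the leading term of the Hermitian product, it is isometric to $\mathfrak B_r$. For $f\in\mathfrak m$ the element $\lambda^{-1/2}f$ acts on it as $Y_0(df)$.
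\end{enumerate}
\end{corollary}

\begin{proof}
The last two assertions of proposition \ref{Construct} are preserved under convex combinations. This gives the Gel'fand ideal, and \eqref{Npoint} gives ii.). Since all operators involved have finite order, $\omega_p(\cc f\star f)$ is of high order in $\lambda$ if $f$ vanishes to high order at $p$. So the monomials span a dense subspace. The Gram--Schmidt process yields a countable Hilbert base, and hence the isometry with $\ell^2$ \cite[App.~B]{BW98}.
\end{proof}

In this generality only the leading term can be a Bargmann representation. For the Weyl--Moyal product with $\lambda$ replaced by $\lambda^2$ we have $h=0$, so $\mathfrak B_r$ is one-dimensional, but the algebra has no unital one-dimensional representation.

On symplectic manifolds the exact statement holds. It is a routine extension of the argument in \cite{BW98}; compare \cite{KS01} for almost K\"ahler star products.

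\begin{proposition}
Let $M$ be symplectic and let $\star$ be positive modulo $\lambda^2$. Then there is a smooth correction $S$ of order $2$, in integer powers of $\lambda$, such that the completed GNS space of each $\delta_p\circ S$ is $\CNP{\mathfrak B_r}$, with the Bargmann representation $\varrho_p$ described below.
\end{proposition}

\begin{proof}
Every Hermitian star product on a symplectic manifold is equivalent, by a real transformation, to a Fedosov product built from real data \cite{Neu02}. The Fedosov--Taylor series \cite{Fed94} thus gives surjective $^*$-homomorphisms $\tau_p$ onto the formal Weyl algebra $\mathbb C[[y,\lambda]]$ of $\pi(p)$. Their coefficients are smooth differential operators. We have $\tau_p(f)=f(p)+\partial_if(p)y^i$ up to terms of weight at least $2$, where $y$ has weight $1$ and $\lambda$ has weight $2$.

The symmetrized substitution $\varrho_p(f):=\tau_p(f)(\eps Y_0)$ is a $^*$-representation on $\CNP{\mathfrak B_r}$, and the orbit of $\Omega$ is dense. It is therefore the GNS representation of
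\[
 (Sf)(p):=\vac{\varrho_p(f)}=\exp\big(\tfrac\lambda2s^{ij}\partial_{y^i}\partial_{y^j}\big)\tau_p(f)\big|_{y=0}.
\]
This $S$ is smooth. For $f,g\in\mathfrak m$ we have $S(f\star g)(p)=\lambda h(df,dg)+O(\lambda^2)$, so $S_1(fg)(p)=0$. Hence $S_1$ is a real vector field $b$. Composing $\tau_p$ with the automorphism $y\mapsto y-\lambda b(p)$ removes it.
\end{proof}

\section{General results on smooth corrections}
\label{SmoothSec}

\begin{theorem}\label{Smooth}
Let $\star$ be positive modulo $\lambda^2$. There is a smooth correction $S=\id+\lambda^2S_2+\lambda^3S_3+\cdots$ in each of the following cases.
\begin{enumerate}
\item[i.)] $\pi$ has constant rank.
\item[ii.)] $M$ is a complex manifold and $C_1(f,g)=h^{k\bar l}\partial_kf\,\partial_{\bar l}g$, so that $M$ is a K\"ahler--Poisson manifold.
\item[iii.)] $\dim M=2$.
\end{enumerate}
In these cases $\star$ is equivalent to a Hermitian star product with the same $C_1$ for which all classical states are states.
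\end{theorem}

\begin{proof}
By proposition \ref{Construct} and a partition of unity, it suffices to find locally a smooth third moment with bounded models.

i.) There are coordinates in which $\pi$ is constant \cite{Wei83}. Take $T=0$ and $Y_1=0$.

ii.) In holomorphic coordinates put $\Gamma^{ijk}:=h^{i\bar l}\partial_{\bar l}h^{j\bar k}$. By the Jacobi identity it is symmetric in $i,j$. Define
\[
 T(dz^i,dz^j,d\cc z^k):=\Gamma^{ijk},\qquad T(dz^k,d\cc z^j,d\cc z^i):=\cc{\Gamma^{ijk}},
\]
and let all other components vanish. This is a smooth third moment.

At a given point make a unitary change of coordinates with $h^{k\bar l}=\sigma_k^2\delta_{kl}$. By \eqref{Glaeser}, $|\Gamma^{ijk}|\le C\sigma_i^2(\sigma_j+\sigma_k)$, and likewise with $i$ and $j$ interchanged. We can therefore write, without summation,
\[
 \Gamma^{ijk}=\sigma_i\sigma_j\alpha^k_{ij}+\sigma_i\sigma_kN^j_{ik}
\]
with uniformly bounded $\alpha$ and $N$, and with $\alpha^k_{ij}=\alpha^k_{ji}$. To do so, use only the first term if $\sigma_k\le\max(\sigma_i,\sigma_j)$, and only the second otherwise. Put
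\[
 Y_0(dz^j):=\sigma_ja_j,\qquad Y_1(dz^j):=\sum\nolimits_{i,k}\big(\tfrac12\cc{\alpha^j_{ik}}\,a_ia_k+N^j_{ik}a_i^*a_k\big),
\]
and assign the adjoint operators to $d\cc z^j$. Since $Y_0(dz^j)$ and $Y_1(dz^j)$ annihilate $\Omega$, the components of \eqref{Model} ending in some $dz$ or beginning with some $d\cc z$ vanish. The component $(dz^i,dz^j,d\cc z^k)$ equals $\Gamma^{ijk}$, and the remaining one follows by reality.

iii.) Put $T:=T_0+\kappa$, where
\begin{align*}
 T_0^{ijk}&:=\tfrac12\big(s^{kl}\partial_lP^{ij}+s^{jl}\partial_lP^{ik}+s^{il}\partial_lP^{jk}\big)+\tfrac16\big(P^{il}\partial_lP^{jk}+P^{lk}\partial_lP^{ij}\big),\\
 \kappa^{ijk}&:=\tfrac23\sum\nolimits_{\text{cycl. }i,j,k}\big(2s^{il}\partial_ls^{jk}-s^{jk}\partial_ls^{li}\big).
\end{align*}
By the Jacobi identity $T_0$ is a third moment. So is $T$, because $\kappa$ is real and symmetric. Note that $|T|\le C|h|$ locally. Where $h=0$ we take $Y_0=Y_1=0$.

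Let $h(p)=Z\otimes\cc Z$ have rank one, and let the unit covector $w$ span $\mathcal K_p$. We claim that $T(\cc w,\cdot,w)=0$. By \eqref{Glaeser}, $\partial_lh=D_l\otimes\cc Z+Z\otimes\cc{D_l}$ at $p$ for some vectors $D_l$. The claim is a real polynomial identity in $Z$ and the $D_l$, so we may assume that $Z$ and $\cc Z$ are independent. Then $Z=\partial_\zeta$ for a complex linear coordinate $\zeta$, and $w$ is a multiple of $d\zeta$. The component $h^{\bar\zeta\zeta}$ vanishes to second order at $p$. With $H:=h^{\zeta\bar\zeta}$ we find
\[
 T_0^{\bar\zeta\zeta\zeta}=-\tfrac13\partial_{\bar\zeta}H,\qquad\kappa^{\bar\zeta\zeta\zeta}=\tfrac13\partial_{\bar\zeta}H .
\]
So $T^{\bar\zeta\zeta\zeta}=0$, and $T^{\bar\zeta\bar\zeta\zeta}=0$ by reality. This proves the claim.

By \eqref{Third} the form $T(\cdot,\cdot,w)$ is symmetric. Hence it equals $c\,Z\otimes Z$, with $c$ bounded. Choose a vector $\alpha$ with $\alpha(w)=c$ and $|\alpha|=|c|$. The tensor $T-Z\otimes Z\otimes\alpha-\cc\alpha\otimes\cc Z\otimes\cc Z$ vanishes on $w$ in the last argument, and by reality on $\cc w$ in the first. So it equals $Z\otimes N\otimes\cc Z$ with $N$ real and bounded. A bounded model is
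\[
 Y_0=Za_1+\cc Za_1^*,\qquad Y_1=\tfrac12\alpha\,a_1^{*2}+Na_1^*a_1+\tfrac12\cc\alpha\,a_1^2 .\qedhere
\]
\end{proof}

If we give up an arbitrarily small fraction of a power of $\lambda$, smooth corrections exist without any restriction and at all orders.

\begin{theorem}\label{Fractional}
Let $k\ge1$. A Hermitian star product is positive modulo $\lambda^k$ if and only if it has a smooth correction of order $q$ for every rational $0<q<k$. The correction can be chosen as a power series in $\lambda^{1/n}$ for some $n$.
\end{theorem}

\begin{proof}
A correction of order $q>k-1$ clearly implies positivity modulo $\lambda^k$. For the converse we work in a convex chart. Put $D:=\sum_{r<k}\lambda^rW_r$, let $d$ bound its order, and put $N:=2k+d$. Choose a rational $0<\rho<\frac12$ with $k-2\rho(k+N)>q$. By lemma \ref{PBW} the same $\rho$ serves in all charts. We show that
\[
 S:=\Big((1-\lambda^q)D+\lambda^q\exp\big(\tfrac12\lambda^{2\rho}\Delta\big)\Big)\circ W^{-1},\qquad\Delta=\sum\nolimits_i\partial_i^2,
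\]
is a correction. A partition of unity then finishes the proof. Clearly $S=\id+O(\lambda^q)$ and $S1=1$.

Fix $p$. The Hermitian form $Q(f,g):=D(\cc f\bullet g)(p)$ agrees with $(\cc{Wf}\star Wg)(p)$ modulo $\lambda^k$. Its coefficient of $\lambda^r$ has total order at most $2r+d$. Its truncation below $\lambda^k$ is therefore a finite Hermitian matrix on $N$-jets.

Such a matrix can be diagonalized by an invertible change of basis over $\mathbb C[[\lambda]]$: move an entry of least order to the diagonal, clear its row and column, and repeat. By hypothesis the negative diagonal entries are $O(\lambda^k)$. Deleting them gives a form $Q^+$ which is positive semidefinite over $\CNP{\mathbb C}$. We have
\[
 Q=Q^++\sum\nolimits_{r\ge k}\lambda^rE_r ,
\]
where $E_r$ has total order at most $2r+2N$.

Now rescale with the exponent $\rho$, and let $f=f_0+o(1)$ with $0\ne f_0\in\Pol$. The term $\lambda^rE_r(f,f)$ has order at least $r-2\rho(r+N)>q$. The functional $\delta_p\circ\exp(\frac12\lambda^{2\rho}\Delta)$ becomes integration against $\gamma$, and $\cc f\bullet f=|f_0|^2+o(1)$. Hence
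\[
 (\delta_p\circ S\circ W)(\cc f\bullet f)=(1-\lambda^q)Q^+(f,f)+\lambda^q\Big(\int|f_0|^2d\gamma+o(1)\Big)>0 .\qedhere
\]
\end{proof}

\section{Example I: No continuous correction}
\label{ExISec}

Both this example and the next rest on the following observation.

\begin{lemma}\label{Forced}
Let $S=\id+\lambda^2S_2+o(\lambda^2)$ be a correction. Let $T^{ijk}(p)$ be the coefficient of $\lambda^2$ in $S(X^i\star X^j\star X^k)(p)$, where $X=x-p$. Then $T$ is as regular as the coefficients of $S_2$. It satisfies \eqref{Third}, and
\begin{equation}\label{Vanish}
 T(\cc v,\xi,w)=0\qquad\text{for all }v,w\in\mathcal K_p\text{ and all }\xi .
\end{equation}
\end{lemma}

\begin{proof}
$T^{ijk}$ is the sum of a smooth function and $S_2(X^iX^jX^k)(p)$. Equations \eqref{Third} follow from \eqref{TwoPoint}, applied to $[X^i,X^j]\star X^k$ and $X^i\star[X^j,X^k]$. Let $u=w_iX^i$ with $w\in\mathcal K_p$. The measure $\psi_u$ of lemma \ref{Null} is supported in $p$, so it vanishes on $X^j$. Thus $T(\cc w,\xi,w)=0$, and polarization gives \eqref{Vanish}.
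\end{proof}

Let $\phi$ be smooth on $\mathbb R$, zero for $t\le0$ and positive for $t>0$. On $\mathbb R^4$ with coordinates $(x,y,z,t)$ put
\[
 Z=\partial_x+\I\phi(t)\partial_t,\qquad Z'=\partial_y+x\partial_z+\I\phi(-t)\partial_t,\qquad h=Z\otimes\cc Z+Z'\otimes\cc{Z'} .
\]
Up to antisymmetry, the nonzero components of $P$ are
\[
 P^{xt}=-2\I\phi(t),\qquad P^{yt}=-2\I\phi(-t),\qquad P^{zt}=-2\I x\phi(-t).
\]
On each of the half spaces $t>0$ and $t<0$, the bivector $\pi$ is a function times the wedge product of two commuting vector fields. So $\pi$ is a Poisson structure. By the remark in section \ref{BasicSec}, there are Hermitian star products with first order term $h$.

\begin{theorem}\label{ExI}
No Hermitian star product with this first order term has a correction $\id+\lambda^2S_2+o(\lambda^2)$ in which $S_2$ has continuous coefficients.
\end{theorem}

\begin{proof}
We compute $T^{xyz}$ at $p=(0,0,0,t)$. Here $dz\in\mathcal K_p$.

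Let $t>0$ and $\phi=\phi(t)$. Then $w=dt+\I\phi\,dx$ lies in $\mathcal K_p$, and \eqref{Vanish} gives $T(dz,dy,w)=T(\cc w,dy,dz)=0$. Since $P(dy,\cdot)$ and $P(dz,\cdot)$ vanish near $p$, \eqref{Third} gives $T(dz,dy,w)=T(w,dy,dz)$. Hence
\[
 0=T(w-\cc w,dy,dz)=2\I\phi\,T^{xyz}.
\]

Let $t<0$ and $\phi=\phi(-t)$. Now $w=dt+\I\phi\,dy$ lies in $\mathcal K_p$, so $T(dz,dx,w)=T(\cc w,dx,dz)=0$. Near $p$ we have $P(dx,\cdot)=0$, while $h(dx,dP(dz,w))=-2\I\phi$. By \eqref{Third}, $T(dz,dx,w)=T(w,dx,dz)-2\I\phi$. Hence
\[
 0=T(w-\cc w,dx,dz)-2\I\phi=2\I\phi\,(T^{xyz}-1).
\]

So $T^{xyz}$ jumps from $1$ to $0$ at $t=0$.
\end{proof}

\section{Example II: A quadratic Poisson structure on $\mathbb R^3$}
\label{ExIISec}

The next example is polynomial, and by theorem \ref{Smooth} its dimension is the least possible. On $\mathbb R^3=\mathbb C\times\mathbb R$ use the coordinates $u$, $v=\cc u$ and $z$. Put
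\[
 Z=u\partial_z-2z\partial_v,\qquad\cc Z=v\partial_z-2z\partial_u,\qquad h=Z\otimes\cc Z .
\]
Then $P^{vu}=4z^2$, $P^{vz}=-2zv$ and $P^{zu}=-2zu$. So $\pi$ is a constant multiple of $z$ times the linear Poisson structure of $\mathfrak{so}(3)$, and hence a Poisson structure.

\begin{theorem}\label{ExII}
No Hermitian star product with this first order term has a correction $\id+\lambda^2S_2+o(\lambda^2)$ in which $S_2$ has coefficients of class $C^3$.
\end{theorem}

\begin{proof}
The covectors $dv$ and $v\,du+2z\,dz$ lie in $\mathcal K_p$. Equations \eqref{Third} and \eqref{Vanish} for these covectors are homogeneous in $(u,v,z)$. If $T$ is of class $C^3$, they therefore hold for the cubic part of its Taylor expansion at $0$. So we may assume that the components of $T$ are cubic polynomials.

Since $Z^u=0$, the component $T^{ujk}$ is symmetric in $j,k$. From \eqref{Vanish} we get $T^{uzv}=0$ and $vT^{uju}+2zT^{ujz}=0$. Hence $4z^2T^{uzz}=v^2T^{uuu}$, so $v^2$ divides $T^{uzz}$. In the same way $u^2$ divides $T^{zzv}$.

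Reordering indices with \eqref{Third} gives
\begin{align*}
 T^{zzu}&=T^{uzz}-4u^2v+4uz^2,\\
 T^{vzz}&=T^{zzv}-4uv^2+4vz^2,\\
 T^{vzu}&=12uvz-8z^3 .
\end{align*}
By \eqref{Vanish} we also have $T(u\,dv+2z\,dz,\ dz,\ v\,du+2z\,dz)=0$, that is,
\[
 uvT^{vzu}+2zuT^{vzz}+2zvT^{zzu}+4z^2T^{zzz}=0 .
\]
Divide by $z$ and set $z=0$. The result is $uT^{zzv}+vT^{uzz}=2u^2v^2$. The left side lies in the ideal $(u^3,v^3)$ of $\mathbb C[u,v]$, and the right side does not.
\end{proof}

\section{Example III: Higher orders}
\label{ExIIISec}

\begin{theorem}\label{ExIII}
For every $k\ge3$ there is a Hermitian star product on $\mathbb R^3$ which is positive modulo $\lambda^k$ but has no state $\delta_0+O(\lambda^k)$.
\end{theorem}

\begin{proof}
Use the coordinates $(u,z)\in\mathbb C\times\mathbb R$. Put $\mu:=\lambda^{k-2}(z^4+\lambda z)$ and $G:=\exp(\frac\lambda2\partial_z^2)$. Define
\[
 f\circ g:=\sum_{r\ge0}\frac{\mu^r}{r!}\,\partial_u^rf\,\partial_{\cc u}^rg,\qquad f\star g:=G(G^{-1}f\circ G^{-1}g).
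\]
Both are Hermitian star products, since $\circ$ is a Wick product with the real central parameter $\mu=O(\lambda)$. With $F=G^{-1}f$ we have
\begin{equation}\label{Sum}
 \cc f\star f=\sum_{r\ge0}\frac1{r!}\,G\big(\mu^r|\partial_{\cc u}^rF|^2\big).
\end{equation}
Moreover $G(|g|^2)=\sum_n\frac{\lambda^n}{n!}|\partial_z^nGg|^2$ is pointwise nonnegative for every $g$.

Near a point with $z\ne0$, the series $z^4+\lambda z$ is the square of a real series. There all terms of \eqref{Sum} are nonnegative. At a point with $z=0$ we have
\begin{equation}\label{Gmu}
 G(\mu g)=\lambda^k(3g+\partial_zg)+O(\lambda^{k+1})
\end{equation}
for every smooth $g$. There the term $r=0$ of \eqref{Sum} is nonnegative and the others are $O(\lambda^k)$. So $\star$ is positive modulo $\lambda^k$.

Suppose that $\omega=\delta_0+O(\lambda^k)$ is a state for $\star$. Then $\omega'(f):=\omega(Gf)$ defines a state for $\circ$. For $f=f(z)$ we have
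\[
 \cc u\circ f\circ u=|u|^2f,\qquad u\circ f\circ\cc u=|u|^2f+\mu f .
\]
Since $G(|u|^2f)(0)=0$, and by \eqref{Gmu}, the values of $\omega'$ on both expressions are $O(\lambda^k)$. As in lemma \ref{Null}, their coefficients of $\lambda^k$ are positive measures on $\mathbb R$. On the other hand $\omega'(\mu f)=G(\mu f)(0)+O(\lambda^{2k-2})$, and $2k-2>k$. By \eqref{Gmu}, the difference of the two measures is therefore $f\mapsto3f(0)+f'(0)$. This is not a measure.
\end{proof}

\section{Open Problems}
\label{OpenSec}

\begin{enumerate}
\item Theorem \ref{Smooth} gives sufficient conditions for a smooth correction of order $2$, and lemma \ref{Forced} gives a necessary one. We have no criterion on $h$ that is both.
\item Example I uses flat functions, and example II excludes only the class $C^3$. We do not know whether real analytic $h$ always admits a continuous correction of order $2$.
\item Example III uses a degenerate Poisson structure. We have not determined for which $k\ge3$ the order $k$ can always be reached on symplectic manifolds.
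\end{enumerate}

\appendix

\section{Proof of lemma \ref{PBW}}

Let $\ell=\xi_ix^i$. We solve $\partial_\tau E=\ell\star E$ with $E(0)=1$ in the form $E=e^{\tau\ell}\sum_r\lambda^rw_r(\tau,x,\xi)$. This gives $w_0=1$ and, for $r\ge1$,
\[
 \partial_\tau w_r=\sum_{j=1}^re^{-\tau\ell}C_j(\ell,e^{\tau\ell}w_{r-j}),\qquad w_r|_{\tau=0}=0 .
\]
By induction $w_r$ is a polynomial in $\tau$ and $\xi$, of degree bounded in terms of the orders of $C_1,\dots,C_r$. By uniqueness $w_r(\tau,x,\xi)=w_r(1,x,\tau\xi)$.

Let $W_r:=w_r(1,x,\partial)$, with the derivatives on the right. Then $We^{\tau\ell}=E$, and differentiation at $\tau=0$ gives $W(\ell^n)=\ell^{\star n}$. The affine case follows from the binomial formula. For real $\xi$ the series $\ell^{\star n}$ is real, so $W$ is real. At a point as in lemma \ref{First} we get $w_1(1,p,\xi)=\frac12h(\xi,\xi)$.

We now have $\ell^{\bullet n}=\ell^n$. By polarization, symmetrized $\bullet$-words in the $X^i=x^i-p^i$ are ordinary monomials. Let $\mathcal G^d$ be the span of the elements
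\[
 \lambda^rX^{i_1}\bullet\cdots\bullet X^{i_n}\bullet f,\qquad2r+n\ge d,\quad f\in C^\infty(U)[[\lambda]] .
\]
Since commutators are divisible by $\lambda$, we have $\mathcal G^d\bullet\mathcal G^e\subset\mathcal G^{d+e}$. By Hadamard's lemma every $f$ lies in $\mathbb C+\mathcal G^1$. So $\mathcal G^d/\mathcal G^{d+1}$ is spanned by words of length $n$ times $\lambda^r$, with $2r+n=d$. Modulo $\mathcal G^{d+1}$, interchanging two neighbouring letters changes such an element by one of the same kind with a shorter word. By induction on the length, $\mathcal G^d/\mathcal G^{d+1}$ is spanned by the monomials $\lambda^rX^\alpha$ with $2r+|\alpha|=d$. Consequently
\[
 \delta_p(\mathcal G^d)\subset O(\lambda^{d/2})+\delta_p(\mathcal G^N)\qquad\text{for every }N\ge d .
\]

For large $N$ we have $\delta_p(\mathcal G^N)=O(\lambda^d)$. To see this, expand $X^{i_1}\bullet\cdots\bullet X^{i_n}\bullet f$ modulo $\lambda^d$. In each term fewer than $d$ of the $n$ multiplications are not pointwise. Each of these lowers the order of vanishing at $p$ by a bounded amount, while each pointwise multiplication raises it by one.

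Thus $\delta_p(\mathcal G^d)=O(\lambda^{d/2})$. Since $X^\alpha\in\mathcal G^{|\alpha|}$, we obtain $(X^\alpha\bullet X^\beta)(p)=O(\lambda^{|\alpha+\beta|/2})$ for every $p$. This is the bound on the total order. \hfill$\square$

\end{document}
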